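\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QD}{\mathrm{QD}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{One Point Quadrature Domains with Complex Charge\\ for Radial Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graven and Makarov classified the one point quadrature domains with complex charge for area measure. We extend their classification to radial weights. If $m(r)$ is the weighted area of the disk of radius $r$, an unbounded domain with charge $\alpha$ at $w_0$ exists if and only if $|m(r)-\alpha|<|w_0|m(r)/r$ for some $r$. These domains are always simply connected, and always determined by the weighted area of their complement, precisely when $m(r)/r$ is a concave function of $m(r)$. For real analytic weights of this kind and $\alpha\notin[0,\infty)$, they form one monotone family ending in a single $(3,2)$ cusp. This covers the weights $|w|^{2(a-1)}$ exactly when $a\geq\frac12$. For $0<a<\frac12$ we show that the domains are at most doubly connected and are determined by two masses.
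\end{abstract}

\section{Introduction}\label{sec:intro}
This article studies unbounded domains $\Omega$ on which analytic functions satisfy
\begin{equation}\label{eq:QI}
\int_\Omega f\rho\,dA=\alpha f(w_0),
\end{equation}
where $\rho$ is a radial weight and the charge $\alpha$ is complex. We decide when such domains exist, and we identify the weights for which they behave as they do for area measure. Nothing is assumed about the connectivity of $\Omega$ or the smoothness of its boundary.

The systematic study of quadrature domains goes back to the 1970s \cite{AS}, and their complements are the local droplets of logarithmic potential theory \cite{HM,LM}. A positive charge corresponds to an equilibrium problem with a point insertion. Such problems have been solved for constant density \cite{BBLM}, on the sphere \cite{BFL}, and for the truncated unitary ensemble \cite{BCM}. Bounded one point domains for $\rho_a(w)=|w|^{2(a-1)}$ with integer $a$ appear in \cite{DLS}, and simply connected ones for the weight $|w|^{-2}$ in \cite{G}. For non-real $\alpha$ the potential is multivalued, so there is no global equilibrium problem to appeal to.

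Our model is the case $\rho\equiv1$. For $\alpha\notin[0,\infty)$, Graven and Makarov \cite[\S2]{GM} show that \eqref{eq:QI} has a solution if and only if
\begin{equation}\label{eq:GM}
|w_0|^2+2\Re\alpha>2|\alpha|.
\end{equation}
The solutions are then simply connected, and form a monotone family which ends with a $(3,2)$ cusp. For $\rho_a$ they find the form of the Riemann map, assuming simple connectivity, and for $\alpha>0$ they suggest that there is a single family with an explicit final time \cite[\S3]{GM}. Existence, connectivity and uniqueness of the unbounded weighted domains are left open there.

The article is arranged as follows. The rest of Section \ref{sec:intro} sets up the problem and collects the potential theory we need. Section \ref{sec:class} contains the main results. Theorem \ref{thm:exist} extends \eqref{eq:GM} to every radial weight. Theorem \ref{thm:sharp} gives the necessary and sufficient condition on $\rho$ for simple connectivity and uniqueness. Theorem \ref{thm:family} describes the family and its cusp under that condition.

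Section \ref{sec:power} treats the weights $\rho_a$. The classification of \cite{GM} persists for $a\geq\frac12$, where we also settle the suggestion just mentioned (Theorem \ref{thm:large}). It fails for every $a<\frac12$, and Theorem \ref{thm:small} gives the replacement. Bounded domains occur only for $\alpha>0$ and are not considered.

\medskip
{\it General notation:} We write $dA=dx\,dy/\pi$, $\D_r=\{|w|<r\}$, and $\Cl$, $\Int$ for closure and interior. Complements are taken in $\Ch$. The Wirtinger derivatives are $\partial$ and $\bar\partial$.

\subsection{Radially Weighted Quadrature Domains}
A {\it radial weight} is a function $\rho(w)=\rho(|w|)$, continuous and positive for $w\neq0$, with $\rho(r)=O(r^{\gamma-2})$ as $r\to0$ for some $\gamma\in(0,1)$. Put
\[
m(r)=\int_{\D_r}\rho\,dA,\qquad M=m(\infty)\leq\infty,\qquad R=m^{-1},\qquad \sigma(x)=\frac{x}{R(x)}\quad(0<x<M).
\]
We say that $\rho$ is of {\it concave type} if $\sigma$ is concave. Equivalently, $\frac1r-\frac{m(r)}{2r^3\rho(r)}$ is non-increasing in $r$.

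\begin{definition}
For $\alpha,w_0\in\C\setminus\{0\}$, let $\QD_\rho(\alpha,w_0)$ be the set of domains $\Omega=\Int\Cl\Omega\subsetneq\Ch$ containing $w_0$ and $\infty$ such that \eqref{eq:QI} holds for every $f$ analytic in $\Omega$, continuous on $\Cl\Omega$, and zero at $\infty$. The integral is the limit of the integrals over $\Omega\cap\D_r$. The {\it mass} of $K=\Omega^c$ is $t=\int_K\rho\,dA$.
\end{definition}

Replacing $\Omega$ by $\Omega/w_0$ and $\rho(w)$ by $|w_0|^2\rho(w_0w)$ preserves $\alpha$ and $t$, and multiplies $\sigma$ by $|w_0|$. {\it In the lemmas and proofs we therefore take $w_0=1$.}

\subsection{The Schwarz Function}
For a bounded measurable set $K$ of mass $t$, let
\[
L^K(w)=\int_K\ln|w-\xi|^2\rho(\xi)\,dA(\xi),\qquad C^K(w)=\partial L^K(w)=\int_K\frac{\rho(\xi)}{w-\xi}\,dA(\xi).
\]
Then $L^K\in W^{2,q}_{\rm loc}$ for some $q>1$, and $\bar\partial C^K=\rho\one_K$. Moreover $C^K$ is continuous off $0$ and, by scaling, $C^K(w)=O(|w|^{\gamma-1})$ at $0$. Hence
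\[
F(w)=F_K(w):=\frac{\alpha w}{w-1}+wC^K(w)
\]
is a continuous map $\Ch\to\Ch$, with $F(w)=O(|w|^\gamma)$ at $0$ and
\[
F(\infty)=p:=\alpha+t.
\]
In the language of \cite{GM}, $F(w)/w$ is the generalized Schwarz function. We call a non-empty compact set $K\subset\C\setminus\{1\}$ a {\it droplet} if $K=\Cl\Int K$, its complement is connected, and
\begin{equation}\label{eq:coin}
F(w)=m(|w|)\qquad\text{for all }w\in K.
\end{equation}

\begin{lemma}\label{lem:droplet}
$\Omega\in\QD_\rho(\alpha,1)$ if and only if $\Omega^c$ is a droplet.
\end{lemma}
\begin{proof}
We have $C^{\D_r}(w)=m(|w|)/w$ for $0<|w|<r$. So \eqref{eq:QI} for the Cauchy kernels with pole in $\Int K\setminus\{0\}$ gives \eqref{eq:coin} on that set, and hence on $K$.

Conversely, let $\Theta=(m(|w|)-F)/w$. Off $\{0,1\}$ this function is continuous, lies in $W^{1,1}_{\rm loc}$, vanishes on $K$, and satisfies $\bar\partial\Theta=\rho$ in $\Omega$. Truncating its real and imaginary parts near $0$ approximates it, locally uniformly and in $W^{1,1}_{\rm loc}$, by functions vanishing near $K\setminus\{0\}$. Thus $\partial\Omega$ contributes nothing to Green's formula for $f\Theta$. A large circle contributes $0$, the circle $|w|=\epsilon$ contributes $O(\epsilon^\gamma)$, and the pole at $1$ contributes $\alpha f(1)$.
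\end{proof}

\subsection{Potential Theory and Hele-Shaw Flow}
The external potential
\[
Q(w)=2\int_0^{|w|}\frac{m(r)}{r}\,dr-2\Re\big(\alpha\ln(w-1)\big)
\]
is defined locally, up to additive constants. For any $K$, possibly empty, the function $U=Q-L^K$ satisfies $w\,\partial U=m(|w|)-F_K$. Consequently, with $\theta=\arg w$, and along any curve $g(x)$ on which $F_K(g(x))=x\in\R$,
\begin{equation}\label{eq:dU}
\partial_\theta U=2\Im F_K,\qquad \frac{d}{dx}U(g(x))=2\big(m(|g(x)|)-x\big)\frac{d}{dx}\ln|g(x)|.
\end{equation}

We use two published facts about the obstacle problem.
\begin{enumerate}
\item[(O1)] \cite[\S4]{HM} Let $s>0$ and let $V\in W^{2,q}_{\rm loc}(\C)$, $q>1$, be real, with $V-s\ln|w|^2\to+\infty$ at $\infty$. Let $V_s$ be the largest subharmonic minorant of $V$ that is at most $s\ln|w|^2+O(1)$ at $\infty$. Then $V_s$ is continuous and $\Sigma_s=\{V_s=V\}$ is compact. The measure $\one_{\Sigma_s}\partial\bar\partial V\,dA$ has mass $s$, and $V_s$ is its convolution with $\ln|w|^2$, plus a constant.
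\item[(O2)] \cite{KKPS} If $\psi\geq0$ solves $\Delta\psi=f\one_{\{\psi>0\}}$ in an open set, with $f$ bounded between positive constants, then $\partial\{\psi>0\}$ is locally porous there. In particular it has zero area.
\end{enumerate}

\begin{lemma}\label{lem:obstacle}
Let $X\subset\C\setminus\{1\}$ be compact, with connected complement and with boundary of zero area. In {\rm(O1)}, suppose that $\partial V=\partial Q$ in $\Int X$ and that $\Sigma_s\subset X$. Then $K_s=\Cl\Int\Sigma_s$ is a droplet of mass $s$, and $V_s-L^{K_s}$ is constant.
\end{lemma}
\begin{proof}
Apply (O2) to $\psi=V-V_s$, locally in $\Int X\setminus\{0\}$. It shows that $\partial\Sigma_s$ has zero area. So $K_s$ has mass $s$ and $V_s-L^{K_s}$ is constant. In $\Int\Sigma_s$ we get $C^{K_s}=\partial Q$, which is \eqref{eq:coin}. A bounded component of $K_s^c$ would lie in $\Int X$. There $\psi\geq0$ would be subharmonic with zero boundary values, so the component would lie in $\Int\Sigma_s$, which is absurd.
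\end{proof}

\begin{lemma}\label{lem:grow}
Let $X\subset\C\setminus\{1\}$ be a finite union of disjoint, piecewise smooth, closed Jordan regions. Let $K\subset\Int X$ be a droplet of mass $t$, or let $K=\emptyset$ and $t=0$. Suppose that, for some choice of constants on the components of $X$, the function $U=Q-L^K$ satisfies
\[
\min_XU=0,\qquad U=0\text{ on }K,\qquad U>0\text{ on }\partial X.
\]
Then $X$ contains a droplet of mass $s$ for all $s>t$ close to $t$. If $K=\emptyset$, this droplet meets each component of $X$ in which $U$ has a zero.
\end{lemma}
\begin{proof}
Extend $U$ to a function in $W^{2,q}_{\rm loc}(\C)$ which is positive off $X$ and equals $|w|^2$ near $\infty$. Put $V=L^K+U$. As $s\downarrow t$, the functions $V_s$ decrease to a subharmonic $v$ with $L^K\leq v\leq V$. The maximum principle outside a fixed disk gives $v\leq t\ln|w|^2+O(1)$. So $v-L^K$ is bounded, subharmonic off $K$, and tends to $0$ at $K$. Hence $v=L^K$. (If $K=\emptyset$, use Liouville's theorem and $\min U=0$.)

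By Dini's theorem the convergence is locally uniform. The compact sets $\Sigma_s$ shrink as $s\downarrow t$, and $U=V_s-L^K$ on $\Sigma_s$. So eventually $\Sigma_s\subset X$, and Lemma \ref{lem:obstacle} applies. If $K=\emptyset$, then $0\leq V_s\leq U$, and $V_s$ is harmonic and non-constant off $K_s$. Thus every zero of $U$ lies in $K_s$.
\end{proof}

\section{Classification of One Point Weighted QDs}\label{sec:class}
The following three theorems are our main results. In each, $\rho$ is a radial weight and $\alpha,w_0\neq0$.

\begin{theorem}\label{thm:exist}
$\QD_\rho(\alpha,w_0)\neq\emptyset$ if and only if
\begin{equation}\label{eq:crit}
|m(r)-\alpha|<|w_0|\,\frac{m(r)}{r}\qquad\text{for some }r>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
The following are equivalent.
\begin{enumerate}
\item $\rho$ is of concave type.
\item For all $\alpha$ and $w_0$, every $\Omega\in\QD_\rho(\alpha,w_0)$ is simply connected.
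\item For all $\alpha$ and $w_0$, every $\Omega\in\QD_\rho(\alpha,w_0)$ is determined by the mass of $\Omega^c$.
\end{enumerate}
If {\rm(1)} fails, then {\rm(2)} and {\rm(3)} both fail on a non-empty open set of pairs $(\alpha,w_0)$.
\end{theorem}

\begin{theorem}\label{thm:family}
Let $\rho$ be of concave type, and let $\alpha\notin[0,\infty)$ satisfy \eqref{eq:crit}. Then there is $t_*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item $\QD_\rho(\alpha,w_0)=\{\Omega_t\}_{0<t\leq t_*}$ is a decreasing family of simply connected domains, where $t$ is the mass of $\Omega_t^c$.
\item Suppose that $\rho$ is real analytic on $(0,\infty)$. Then $\Omega_t^c$ is a closed Jordan region which varies continuously in the Hausdorff metric. For $t<t_*$ its boundary is a regular analytic curve away from the origin. For $t=t_*$ it has exactly one singular point away from the origin. This is a $(3,2)$ cusp, located at the boundary point of largest modulus.
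\end{enumerate}
\end{theorem}

\begin{example}
For $\rho\equiv1$ we have $\sigma(x)=\sqrt x$, and \eqref{eq:crit} reduces to \eqref{eq:GM}. For the spherical weight $(1+|w|^2)^{-2}$ we have $\sigma(x)=\sqrt{x(1-x)}$, which is again concave. The parabolic region \eqref{eq:GM} becomes the elliptic region $|w_0|^2+2\Re\alpha>2|\alpha|\sqrt{1+|w_0|^2}$.
\end{example}

\subsection{The Slit Map}
Fix a droplet $K=\Omega^c$. Let $\nu(x)\in[0,1]$ be the fraction of the circle $|w|=R(x)$ that lies in $K$, so that $\int\nu=t$. Put
\[
E=\{m(|w|):w\in\partial\Omega\},\qquad H(\zeta)=\int\frac{\nu(y)\,dy}{y-\zeta}=\int_K\frac{\rho\,dA(w)}{m(|w|)-\zeta}.
\]
The function $F$ has one pole in $\Omega$ and real boundary values. The use of meromorphic functions with real boundary values in this subject goes back to \cite{AS}.

\begin{lemma}\label{lem:slit}
$F$ maps $\Omega$ conformally onto $\Ch\setminus E$. In particular $p\notin E$. Off $\supp\nu$, the inverse map is
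\begin{equation}\label{eq:g}
g(\zeta)=\frac{\zeta}{\zeta-p}\,e^{H(\zeta)}.
\end{equation}
\end{lemma}
\begin{proof}
Since $F(\partial\Omega)=E$, the map $F:\Omega\setminus F^{-1}(E)\to\Ch\setminus E$ is proper. Its target is connected and $\infty$ has one simple preimage, so it is a bijection. Suppose $F(w)=F(w')$ with $w\in\Omega$ and $w'\in\partial\Omega$. As $F$ is open in $\Omega$, some non-real value would be taken both near $w$ and near $w'$. Hence $F(\Omega)\cap E=\emptyset$.

Fix $\zeta\notin[0,\infty)\cup\{p\}$. The function
\[
G(w)=\frac{(F(w)-\zeta)(w-1)}{w-g(\zeta)}
\]
is continuous, finite and zero-free on $\Ch$. So it has a continuous logarithm, and $\bar\partial\ln G=w\rho\one_K/(m(|w|)-\zeta)$. By Weyl's lemma and Liouville's theorem, $\ln G-\ln G(\infty)$ is the Cauchy transform of this density. Its value at $w=0$ is $-H(\zeta)$. Since $G(0)=-\zeta/g(\zeta)$ and $G(\infty)=p-\zeta$, we obtain \eqref{eq:g}, and analytic continuation does the rest.
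\end{proof}

As $\zeta\to x\in E$, the points $g(\zeta)$ cluster on $\partial\Omega\cap\{|w|=R(x)\}$. Near a point of $(0,\infty)\setminus E$, the function $\nu$ is constant. Hence $\Re H$ extends continuously to $(0,\infty)$, and
\begin{equation}\label{eq:EL}
|x-p|=\sigma(x)\,e^{\Re H(x)}\qquad\text{for }x\in E\setminus\{0\}.
\end{equation}
This has the form of the variational equation of a constrained energy problem \cite{DS}, although no minimizing property is available to us. We record three elementary observations.
\begin{enumerate}
\item[(a)] A point $x>0$ lies outside $E$ exactly when $\nu=0$ a.e.\ near $x$ or $\nu=1$ a.e.\ near $x$. This holds because $K=\Cl\Int K$.
\item[(b)] If $K$ contains a circle about $0$, it contains the enclosed disk, because $\Omega$ is connected. So $\nu=0$ on each {\it gap} of $E$, that is, on each bounded component of $\R\setminus E$. At the ends of a gap and at $\max E$, the integral defining $H$ converges to the value $\Re H$ in \eqref{eq:EL}, by monotone convergence. The same holds at $\min E$ if $0\in\Omega$.
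\item[(c)] $E$ has no isolated points. By (a), (b) and $K=\Cl\Int K$, such a point $x$ would be positive, with $\nu=1$ on its left and $\nu=0$ on its right. Then $\Re H(x)=-\infty$, contrary to \eqref{eq:EL}.
\end{enumerate}

\subsection{Existence Criterion}
With $w_0=1$, condition \eqref{eq:crit} says that the set $I=\{x\in(0,M):|x-\alpha|<\sigma(x)\}$ is non-empty. Let $g_0(x)=x/(x-\alpha)$ be the inverse of $F_\emptyset$. Then $x\in I$ if and only if $|g_0(x)|>R(x)$.

Put $x_\alpha=|\alpha|^2/\Re\alpha$ if $\Re\alpha>0$, and $x_\alpha=\infty$ otherwise. The function $|g_0|$ has positive derivative on $(0,x_\alpha)$ and decreases afterwards. Since $R$ increases,
\begin{equation}\label{eq:shift}
\text{if $I$ meets $[x_\alpha,\infty)$, then $I$ contains all points slightly to the left of $x_\alpha$.}
\end{equation}

\begin{lemma}\label{lem:well}
Let $0\leq x'<x''<x_\alpha$ with $x''\in I$. Suppose that $x'=0$ or $|x'-\alpha|>\sigma(x')$. Then the set $\{|g_0(x')|\leq|w|\leq|g_0(x'')|\}$ contains a piecewise smooth closed Jordan region $X\not\ni1$ with $\min_{\partial X}Q>\min_XQ$.
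\end{lemma}
\begin{proof}
The arc $g_0([x',x''])$ avoids $1$. By \eqref{eq:dU}, the minimum of $Q$ on this arc is not attained at $x''$, nor at $x'$ if $x'>0$. At $g_0(x)$, $0<x\leq x''$, the same formula gives
\[
\partial_\theta Q=0,\qquad \partial_\theta^2Q=2\Re(g_0/g_0')>0.
\]
If $x'>0$, take $X=\{g_0(x)e^{i\theta}:x'\leq x\leq x'',\ |\theta|\leq\delta\}$ with $\delta$ small.

If $x'=0$, take the same set over $[\epsilon,x'']$, together with the closed disk of radius $|g_0(\epsilon)|<1$ about $0$. On the boundary of this disk, $Q$ has only two critical points, since $F_\emptyset$ is real at only two points. So $g_0(\epsilon)$ is its strict minimum there.

In both cases, $Q$ is larger at each point of $\partial X$ off the arc than at the point of the arc with the same modulus. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If $I\neq\emptyset$, then \eqref{eq:shift}, Lemma \ref{lem:well} with $x'=0$, and Lemma \ref{lem:grow} produce a droplet.

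Conversely, let $K$ be a droplet and put $e=\max E$. Since $0\leq\nu\leq1$ and $\int\nu=t$,
\[
-H(e)=\int_0^e\frac{\nu(y)\,dy}{e-y}\geq\int_0^t\frac{dy}{e-y}=\ln\frac{e}{e-t}.
\]
The left side is finite, so $x:=e-t>0$. As $e-p=x-\alpha$, Equation \eqref{eq:EL} at $e$ gives
\begin{equation}\label{eq:bound}
|x-\alpha|\leq\frac{x}{R(e)}<\frac{x}{R(x)}.
\end{equation}
Thus $x\in I$.
\end{proof}

\subsection{Connectivity and Uniqueness}
Given $b>0$, split $\nu$ into $\nu^A=\nu\one_{[0,b]}$ and $\nu^B=\nu-\nu^A$, and write $H=H^A+H^B$ accordingly. In the upper half-plane $0\leq\Im H^A\leq\pi$. So $e^{H^A}$ has non-negative imaginary part there. It is also real and analytic on $\R\setminus[0,b]$, and equals $1$ at $\infty$. This gives the classical Markov--Krein representation \cite{KN}
\[
e^{H^A(\zeta)}=1-\int_{[0,b]}\frac{d\mu(y)}{\zeta-y},\qquad\mu\geq0.
\]

\begin{lemma}\label{lem:concave}
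The function $e^{H^A}$ is concave on $(b,\infty)$. If $\rho$ is of concave type, then $\sigma e^{H^A}$ is concave on $(b,M)$. If moreover $\sigma\in C^2$, then
\[
(\sigma e^{H^A})''(x)\leq-2\int_{(0,b]}\frac{\sigma(y)\,d\mu(y)}{(x-y)^3}.
\]
\end{lemma}
\begin{proof}
If $\ell$ is affine and non-negative on $[0,b]$, then
\[
\ell(x)e^{H^A(x)}=\ell(x)-\ell'\,\mu([0,b])-\int\frac{\ell(y)\,d\mu(y)}{x-y}
\]
is concave for $x>b$. A concave $\sigma$ is the minimum of its tangent lines $\ell\geq\sigma>0$. All three claims follow.
\end{proof}

We shall use this in the following form. Let $\rho$ be of concave type, and let $0<b<c<e=\max E$ with $b,c\in E$. Suppose that the integrals $H^A(b)$ and $H^B(b)$ converge and add up to $\Re H(b)$. Then
\begin{equation}\label{eq:three}
\Re H^B(c)\leq H^B(b).
\end{equation}
Indeed, the function $e^{\Re H^B(c)}\sigma(x)e^{H^A(x)}-|x-p|$ is concave on $[b,e]$ and vanishes at $c$, by \eqref{eq:EL}. Since $H^B(e)<0<H^B(b)$, it would be positive at both $b$ and $e$ if \eqref{eq:three} failed.

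The next lemma holds for every radial weight. It is a maximum principle for distribution functions, in the spirit of \cite{BDLL}.

\begin{lemma}\label{lem:compare}
Let $K\neq\widetilde K$ be droplets of equal mass. After possibly exchanging them, there are $b\in E$ and $c\in\widetilde E$, with $0<b<c$, such that
\[
\nu=\widetilde\nu=0\text{ on }(b,c),\qquad\int_0^b\nu>\int_0^b\widetilde\nu,\qquad\Re H<\Re\widetilde H\text{ on }[b,c].
\]
\end{lemma}
\begin{proof}
The function $N(x)=\int_0^x(\nu-\widetilde\nu)$ has compact support. It is not identically zero, since by \eqref{eq:g} the function $\nu$ determines a dense subset of $\Omega$. We may assume $\max N>0$. Let $[b,c]$ be a component of the set where the maximum is attained.

The vertical derivative of the Poisson extension of $N$ is $\frac1\pi\Re(H-\widetilde H)$. By Hopf's lemma it is negative on $[b,c]$. So by \eqref{eq:EL}, no point of $[b,c]$ lies in $E\cap\widetilde E$.

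If $\widetilde\nu=0$ near $c$, then $N$ is non-decreasing there, contrary to the choice of $c$. If $\widetilde\nu=1$ near $c$, then $N(c)\leq0$ by (b). So $c\in\widetilde E$.

Likewise $\nu$ cannot vanish near $b$. If $\nu=1$ near $b$, maximality forces $\widetilde\nu=1$ just to the right of $b$, and then $N(b)\leq0$ by (b). So $b\in E$, and therefore $b<c$.

On $(b,c)$ we have $\nu=\widetilde\nu$ a.e. By (a), the sets $E$ and $\widetilde E$ agree there, so both miss $(b,c)$. Since $b\in E$, (b) gives $\nu=0$ on $(b,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
$(1)\Rightarrow(2)$. If $E$ had a gap $(b,c)$, then $H^B$ would be strictly increasing on $[b,c]$, contradicting \eqref{eq:three}. So $E$ is an interval, and $\Omega$ is simply connected by Lemma \ref{lem:slit}.

$(1)\Rightarrow(3)$. Take two distinct droplets of equal mass. In Lemma \ref{lem:compare} we must have $b=\max E$ and $c=\min\widetilde E$. So $H(b)<0$, $\widetilde H(c)>0$ and $\widetilde H(\max\widetilde E)<0$. By \eqref{eq:EL}, the convex function $|x-p|-\sigma(x)$ has signs $-,+,-$ at these three points, which is impossible.

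Now suppose that $\sigma$ is not concave. Perturbing a chord, we find $x_1<x_2<x_3$ and a non-constant affine $\ell$ such that $0<\ell<\sigma$ at $x_1$ and $x_3$, while $\ell>\sigma$ at $x_2$. On $[x_1,x_3]$ we can write $\ell(x)=|x-\alpha|/|w_0|$. The three inequalities persist on an open set of pairs $(\alpha,w_0)$. Fix such a pair, with $\alpha\neq0$, and normalize $w_0=1$.

Then $x_1,x_3\in I$ and $|g_0(x_2)|<R(x_2)<R(x_3)<|g_0(x_3)|$. Hence $x_2<x_\alpha$, and by \eqref{eq:shift} we may assume $x_3<x_\alpha$. Lemma \ref{lem:well}, applied to $[0,x_1]$ and $[x_2,x_3]$, gives disjoint regions $X_0$ and $X_1$. By Lemma \ref{lem:grow}, each of them contains droplets of all small masses, so (3) fails. The same lemma for $X_0\cup X_1$ gives a disconnected droplet, so (2) fails.
\end{proof}

\subsection{The One-Parameter Family}\label{sec:family}
In this subsection $\rho$ is of concave type and $\alpha\neq0$ satisfies \eqref{eq:crit}. Let $T$ be the set of masses of droplets, let $K_t$ be the droplet of mass $t\in T$, and put $t_*=\sup T$.

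In the interior of the interval $E$, the boundary values of $\Re H$ are $C^1$, by \eqref{eq:EL}. By Privalov's theorem, $g$ extends continuously to each side of the open slit. The corresponding circles therefore meet $\partial K_t$ in at most two points, and $\partial K_t$ has zero area.

Let $0<s<t\in T$ and apply (O1) to $V=L^{K_t}$. The function
\begin{equation}\label{eq:psi}
\psi=L^{K_t}-V_s\geq0
\end{equation}
is superharmonic and unbounded off $K_t$, hence positive there. Thus $\Sigma_s\subset K_t$, and Lemma \ref{lem:obstacle} applies with $X=K_t$. We conclude that $s\in T$, that $K_s\subset K_t$, and that $\psi=L^{K_t}-L^{K_s}+\text{const}$. This is the backward Hele-Shaw chain of \cite{HM}.

\begin{lemma}\label{lem:limit}
Suppose that the droplets are uniformly bounded and $t_*\notin T$. Then $\alpha>0$, and $\max E\to\alpha+t_*>m(1)$ as $t\to t_*$.
\end{lemma}
\begin{proof}
Let $J=\bigcup_tK_t$ and $K_*=\Cl J$. By dominated convergence, $F_J=m(|w|)$ on $J$. By continuity the same holds on $K_*$, and in particular $1\notin K_*$. The derivatives of a Sobolev function vanish a.e.\ on its zero set. Applying $\bar\partial$, we get $\rho\one_J=\rho$ a.e.\ on $K_*$. So $K_*$ has mass $t_*$ and satisfies \eqref{eq:coin}, and clearly $K_*=\Cl\Int K_*$. As it is not a droplet, its complement is disconnected.

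On a complementary component not containing $1$, the function $F$ is analytic with real boundary values. So it is constant, and $|w|$ is constant on the boundary. If such a component were bounded, it would be a disk about $0$, contradicting $F(0)=0$. Hence $1$ lies in a bounded component, and $F\equiv\alpha+t_*$ on the unbounded one. Thus $\alpha+t_*=\max_{K_*}m(|w|)$, which exceeds both $t_*$ and $m(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}(1)]
For $\alpha\notin[0,\infty)$ we have $\delta:=\inf_{x>0}|1-\alpha/x|>0$. By \eqref{eq:bound}, every droplet lies in $\{|w|\leq1/\delta\}$. So $t_*<\infty$, and Lemma \ref{lem:limit} gives $T=(0,t_*]$.
\end{proof}

\subsection{Cusp Formation}
Assume now that $\rho$ is real analytic on $(0,\infty)$. In the upper half of a small disk about any $x\in(0,M)\setminus\{p\}$, put
\begin{equation}\label{eq:D}
D(\zeta)=H(\zeta)+\ln\sigma(\zeta)-\tfrac12\ln\big((\zeta-p)(\zeta-\bar p)\big),
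\end{equation}
with logarithms that are real on the axis. There
\[
u(x):=\Re D(x)=\ln\frac{|g(x)|}{R(x)},
\]
and $u=0$ on $E\setminus\{0\}$. The function $\Gamma=\ln g-D$ is analytic across the axis, where $\Re\Gamma'=R'/R>0$. The first lemma does not use concavity.

\begin{lemma}\label{lem:bands}
The set $E\setminus\{0\}$ is a locally finite union of intervals, called bands. The density $\nu$ may be taken continuous on $(0,M)$, and $D=i\pi\nu$ on the bands. If $x_0\in E\setminus\{0\}$ and $\nu(x_0)\in\{0,1\}$, then
\begin{equation}\label{eq:j}
D(\zeta)=i\pi\nu(x_0)+(\zeta-x_0)^{j/2}\Phi(\zeta),
\end{equation}
where $\Phi$ is analytic, $\Phi(x_0)\neq0$, and the integer $j\geq1$ is odd exactly when $x_0$ is an endpoint of a band.

The points of $\partial\Omega$ of modulus $R(x_0)$ are regular if $0<\nu(x_0)<1$ or $j=1$. If $j=3$ there is one such point, and it is a $(3,2)$ cusp. If $\nu(x_0)=1$, then $x_0=\min E$ and $j=1$.
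\end{lemma}
\begin{proof}
The function $\Im\cosh D=\sinh(\Re D)\sin(\Im D)$ tends to $0$ at the axis. On $E$ the first factor does so, and off $E$ the second does. By reflection, $\chi=\cosh D$ is real analytic on $(0,M)\setminus\{p\}$. We have $|\chi|\leq1$ on $E$ and $|\chi|\geq1$ off $E$.

A component of $(0,M)\setminus\{p\}$ which meets $E$ also contains points outside $E$. If $\chi$ were constant on it, then $\chi=\pm1$, so $\nu$ would be a.e.\ $0$ or a.e.\ $1$, contrary to (a). Hence, by (c), $E$ agrees on $(0,M)$ with the closure of $\{|\chi|<1\}$. Inverting $\cosh$ gives the continuity of $D$ and \eqref{eq:j}, with $j$ the order of vanishing of $\chi^2-1$.

The set $\partial\Omega\setminus\{0\}$ is traced by the boundary values $g_\pm$. These satisfy $|g_\pm|=R$ and $g_+/g_-=e^{2\pi i\nu}$. So where $0<\nu<1$ we get two disjoint analytic arcs transversal to the circles. At an endpoint, expand $\ln g=\Gamma+D$ in powers of $\sqrt{\zeta-x_0}$. If $j=1$, the linear term is non-zero. If $j=3$, then along the slit the quadratic term has non-zero real part, while the cubic term is non-zero and imaginary. This is a $(3,2)$ cusp.

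If $\nu(x_0)=1$, the closed set $K$ contains the circle of radius $R(x_0)$, so $x_0=\min E$ by (b). If also $j>1$, then $(\ln|g|)'(x_0)>0$. This would put $g(x)$ in $\D_{R(x_0)}\subset K$ for $x$ slightly less than $x_0$.
\end{proof}

\begin{lemma}\label{lem:cusp}
Let $\rho$ be real analytic and of concave type, let $\alpha\neq0$, and write $E=[e_-,e_+]$. Then $\partial K_t$ is a Jordan curve. Its only possible singular point away from the origin is a $(3,2)$ cusp at $g(e_+)$. This cusp is present if and only if $t=\max T$, and then $u<0$ just to the right of $e_+$.
\end{lemma}
\begin{proof}
{\bf Step 1: points other than $e_+$.} Suppose that $b\in E$, $0<b<e_+$, $\nu(b)=0$ and $j\geq2$. Since $\nu\geq0$ cannot change sign, $j\geq3$. So $\nu^B$ is $C^{1,1/2}$ near $b$. Hence $\Re H^B$ is $C^1$ there, with derivative $\int\nu^B(y)(y-b)^{-2}dy>0$ at $b$. This contradicts \eqref{eq:three} for $c$ slightly larger than $b$. Thus $0<\nu<1$ on $(e_-,e_+)$, and $j=1$ at $e_-$ if $e_->0$. In particular $\partial K_t$ is a Jordan curve.

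{\bf Step 2: the point $e_+$.} To the right of $e_+$ we have
\begin{equation}\label{eq:right}
\sigma e^H-|x-p|=|x-p|(e^u-1).
\end{equation}
Apply Lemma \ref{lem:concave} with $b=e_+$. The measure $\mu$ is not concentrated at $0$, since otherwise $\nu=\one_{[0,t]}$, contrary to (c). So near $e_+$ the second derivative of the left side is bounded above by a negative constant. If $j\geq5$, that of the right side tends to $0$. Hence $j\in\{1,3\}$. If $j=3$, then $\nu\geq0$ forces $\Phi(e_+)<0$. In that case $u<0$ and $(\ln|g|)'>0$ just to the right of $e_+$.

{\bf Step 3: a cusp is terminal.} Suppose that $s<t\in T$ and that $K_s$ has a cusp at $w_*=g_s(e_+)\neq0$. The function $\psi\geq0$ of \eqref{eq:psi} is $C^1$ near $w_*$ and vanishes there, so its gradient vanishes too.

If $w_*\in\Int K_t$, then $\psi=Q-L^{K_s}$ near $w_*$, up to a constant. By \eqref{eq:dU} and Step 2, $\psi(g_s(x))<0$ just to the right of $e_+$, a contradiction.

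If $w_*\in\partial K_t$, then by Steps 1 and 2 the domain $\Omega_t$ contains a disk with $w_*$ on its boundary. Since $\psi$ is positive and harmonic in that disk, this contradicts Hopf's lemma.

{\bf Step 4: without a cusp the family continues.} Suppose that $j=1$ at $e_+$. Near $K=K_t$, normalize $U=Q-L^K$ to vanish on $K$. We claim that $U>0$ at all points of $\Omega$ near $K$.

Across a regular boundary point $w\neq0$, the function $F$ continues analytically, so $U|_\Omega$ continues real analytically. It has zero Cauchy data and positive Laplacian, which gives the claim near $w$.

It remains to treat the origin when $e_-=0$. For $x<0$,
\[
\ln|g(x)|=\ln\frac{e_+-x}{|x-p|}-\int_0^{e_+}\frac{1-\nu(y)}{y-x}\,dy.
\]
As $x\uparrow0$ we have $g(x)\to0$. So the integral tends to $\infty$, and hence so does its derivative. Thus $|g|$ is strictly monotone on some interval $(-\epsilon,0)$. A small circle about $0$ meets $\Omega$ in one arc. On that arc $F$ is small and avoids $E$, so it is real at most once. By \eqref{eq:dU}, $U$ has at most one critical point on the arc. It vanishes at the ends and is positive near them, so it is positive throughout. This proves the claim.

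Let $X$ be the region enclosed by a level curve of the Green function of $\Omega$ close to $K$. Lemma \ref{lem:grow} gives droplets of larger mass inside $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}(2)]
By Lemma \ref{lem:cusp}, only continuity remains. The set $\bigcup_{s<t}K_s$ has full area in $K_t=\Cl\Int K_t$, so it is dense in $K_t$. This gives left continuity. Right continuity holds because $X$ in Step 4 can be taken arbitrarily close to $K_t$.
\end{proof}

\section{Power-Weighted Quadrature Domains}\label{sec:power}
We turn to $\rho_a(w)=|w|^{2(a-1)}$, $a>0$, and write $\QD_a$ for $\QD_{\rho_a}$. Put
\[
k=\frac1{2a},\qquad\beta=\frac{a\alpha}{|w_0|^{2a}}.
\]
In the proofs we take $w_0=1$ and multiply the weight by a constant, so that $m(r)=r^{2a}$. The charge becomes $\beta$, the mass becomes $\tau=at/|w_0|^{2a}$, and
\[
p=\beta+\tau,\qquad R(x)=x^k,\qquad\sigma(x)=x^{1-k}.
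\]
Thus $\rho_a$ is of concave type if and only if $a\geq\frac12$.

\subsection{One Point PQDs with $a\geq\frac12$}
Theorem \ref{thm:family} applies to these weights. The next theorem makes the criterion explicit, describes the origin, and covers positive charges.

\begin{theorem}\label{thm:large}
Let $a\geq\frac12$ and $\alpha,w_0\neq0$.
\begin{enumerate}
\item $\QD_a(\alpha,w_0)\neq\emptyset$ if and only if $|x_*-\beta|^{2a}<x_*^{2a-1}$, where $0^0=1$ and
\[
x_*=(1-a)\Re\beta+\sqrt{(1-a)^2(\Re\beta)^2+(2a-1)|\beta|^2}.
\]
\item At most one $\Omega\in\QD_a(\alpha,w_0)$ has $0\in\partial\Omega$. Its interior angle at $0$ is $\pi/a$.
\item If $\alpha>0$, then $\QD_a(\alpha,w_0)=\{\Omega_t\}_{0<t<t_*}$ is a decreasing family of Jordan domains with no singular boundary points away from the origin. Here $t_*=|w_0|^{2a}p_*/a-\alpha$, where
\[
p_*=\begin{cases}(1+\sqrt{a\beta})^2,&a\beta\leq1,\\ v^{-2a}(1+v)^2,&a\beta>1,\end{cases}
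\]
and in the second case $v$ is the unique root in $(0,1)$ of $a\beta v^{2a}=a+(1-a)v^2$.
\end{enumerate}
\end{theorem}

For $a\beta\leq1$, this $t_*$ is the value suggested in \cite[\S3]{GM}. Beyond that range the suggested value needs correcting. For example, $a=2$ and $\beta=14$ give $p_*=36\neq(1+\sqrt{28})^2$. The endpoint $t_*$ is excluded because the limiting open set is disconnected.

\begin{proof}[Proof of Theorem \ref{thm:large}]
The point $x_*$ minimizes $|x-\beta|^{2a}x^{1-2a}$ on $[0,\infty)$, so (1) follows from Theorem \ref{thm:exist}.

For the rest we need the Riemann maps of \cite[\S3]{GM} in a different normalization. Write $e_\pm=\Lambda(1\pm v)^2$ with $\Lambda>0$ and $0<v\leq1$. Then $\zeta=\Lambda(1+vz)(1+v/z)$ maps $\{|z|>1\}$ onto $\Ch\setminus E$. Let $z=1/\lambda$ correspond to $\zeta=p$. As a function of $z$, $g$ has one pole, at $1/\lambda$. It has a zero, at $-1/v$, only if $0\in\Omega$. On $|z|=1$ its modulus is $\Lambda^k|1+v/z|^{1/a}$. Finally $g=1+\beta/\zeta+O(\zeta^{-2})$ at $\infty$. These facts and the maximum principle give, if $0\notin\Omega$,
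\begin{equation}\label{eq:mapA}
g=\frac{z-\bar\lambda}{z-1/\lambda}\Big(1+\frac vz\Big)^{1/a},\qquad\Lambda^k=|\lambda|,\qquad\frac{\beta}{\Lambda}=v\Big(\frac1\lambda-\bar\lambda\Big)+\frac{v^2}{a}.
\end{equation}
(When $v=1$, the point $z=-1$ is harmless. Since $F=O(|w|^\gamma)$, the function $\ln|g|$ grows at most logarithmically there.) If $0\in\Omega$, the formula for $g$ gains the factor $(z+1/v)/(z+v)$, and
\begin{equation}\label{eq:mapB}
\Lambda^k=\frac{|\lambda|}{v},\qquad\frac{\beta}{\Lambda}=v\Big(\frac1\lambda-\bar\lambda\Big)+\frac{v^2}{a}+1-v^2.
\end{equation}

We have $0\in\partial\Omega$ exactly when $v=1$, and then \eqref{eq:mapA} exhibits the angle $\pi/a$. It also gives
\[
|\beta-\Lambda/a|^2=\Lambda^{2-2k}(1-\Lambda^{2k})^2.
\]
This is a non-trivial linear relation between finitely many powers of $\Lambda$, so it has finitely many positive roots. Each root determines $\lambda$, by \eqref{eq:mapA}. On the other hand, the masses for which $0\in\partial\Omega$ form an interval, by monotonicity. This proves (2).

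Let $\beta>0$, so that $p>\tau$ and $p\notin E$. We claim that $p>e_+$. Otherwise $\tau<p<e_-$, which forces $0\in\Omega$. Then the convex function $|x-p|-\sigma(x)$ has signs $-,+,-$ at $p,e_-,e_+$, which is impossible. The concave function \eqref{eq:right} vanishes at $e_+$ and is positive at $p$. So $u>0$ just to the right of $e_+$. By Lemma \ref{lem:cusp} there is no cusp, and $T=(0,\tau_*)$ is open.

The droplets are uniformly bounded. Indeed $\Lambda<1$ in \eqref{eq:mapA}. In \eqref{eq:mapB}, $\Lambda\to\infty$ would give $v/|\lambda|\to0$ and then $\beta/\Lambda\to1$, which is absurd. By Lemma \ref{lem:limit}, $e_+\to p_*:=\beta+\tau_*>1$ as $\tau\to\tau_*$.

The length $e_+-e_-=4\Lambda v$ stays away from $0$: either it is at least $\tau$, or $0\in\Int K$ and $e_-<1$. Since $p-e_+=\Lambda v(1-\lambda)^2/\lambda\to0$, we get $\lambda\to1$. Along a subsequence $v$ converges in $(0,1]$, and \eqref{eq:mapA} or \eqref{eq:mapB} becomes
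\[
\Lambda=1,\quad a\beta=v^2\qquad\text{or}\qquad\Lambda=v^{-2a},\quad a\beta=v^{-2a}\big(a+(1-a)v^2\big).
\]
As $|1-a|\leq a$, the last expression decreases strictly from $\infty$ to $1$ on $(0,1]$. Since $p_*=\Lambda(1+v)^2$, we obtain (3).
\end{proof}

For $a=1$ the map \eqref{eq:mapA} is rational, with a simple zero at $z=-1$ when $v=1$. So the origin is never singular, and we recover the theorem of \cite{GM} in full.

\subsection{One Point PQDs with $0<a<\frac12$}
Let $t_0$ be the mass of the component of $\Omega^c$ containing the origin, with $t_0=0$ if $0\in\Omega$. Put $t_1=t-t_0$.

\begin{theorem}\label{thm:small}
Let $0<a<\frac12$ and $\alpha,w_0\neq0$. Then $\QD_a(\alpha,w_0)\neq\emptyset$, and each of its members $\Omega$ has the following properties.
\begin{enumerate}
\item $0\notin\partial\Omega$.
\item $\Omega^c$ has at most two components. If it has two, one of them contains the origin.
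\item $\Omega$ is determined by $(t_0,t_1)$.
\end{enumerate}
For a non-empty open set of charges, doubly connected members exist and $t$ alone does not determine $\Omega$.
\end{theorem}

We do not compute the set of pairs $(t_0,t_1)$ that occur.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Here $k>1$, so $\sigma(x)\to\infty$ as $x\to0$ and \eqref{eq:crit} always holds. The last assertion follows from Theorem \ref{thm:sharp} and scaling.

{\bf Step 1: the origin.} Suppose $0\in E$. By (c), there are arbitrarily small positive $\epsilon\in E$. By \eqref{eq:EL}, $\Re H\leq(k-1)\ln\epsilon+O(1)$ on $E\cap(0,\epsilon]$. Since $H$ increases in each gap, this bound holds on all of $(0,\epsilon)$. But $H>0$ on the negative axis. So the mean oscillation of $\Re H$ over $(-\epsilon,\epsilon)$ is unbounded. This is impossible, because the Hilbert transform maps $L^\infty$ into BMO \cite[Ch.~VI]{Ga}. This proves (1).

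{\bf Step 2: counting bands.} By Step 1 and Lemma \ref{lem:bands}, $E$ consists of finitely many bands $[e_1,e_2],\dots,[e_{2n-1},e_{2n}]$, with $e_1>0$. They correspond to the components of $K$. By \eqref{eq:g} and \eqref{eq:D},
\[
D'=H'+\frac{1-k}{\zeta}-\frac12\Big(\frac1{\zeta-p}+\frac1{\zeta-\bar p}\Big),\qquad H'=\frac{g'}{g}-\frac1\zeta+\frac1{\zeta-p}.
\]
So $D'$ is meromorphic in $\C\setminus E$, with at most simple poles, at $0$, $p$ and $\bar p$. It equals $u'$ on $(0,\infty)\setminus E$, and $\pm i\pi\nu'$ on the two sides of the bands. Let $Y=\prod_j(\zeta-e_j)^{1/2}\sim\zeta^n$. Then
\[
P(\zeta)=\zeta(\zeta-p)(\zeta-\bar p)\,Y(\zeta)D'(\zeta)
\]
is continuous across the bands and bounded at their ends. Hence it is a real polynomial, of degree $n+2$ with leading coefficient $-k$. If $p$ is real, then $P(p)=0$. We count the zeros of $P$ with multiplicity.
\begin{itemize}
\item If $\nu$ vanishes at both ends of a band, the open band contains a zero. This applies to every band, except the first when $0\in K$.
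\item Both $\nu'$ and $Y_+/i$ have opposite signs just outside the two ends of a gap. So the closed gap contains an even number of zeros. The open gap contains at least one: either $p$ lies in it, or Rolle's theorem applies to $u$.
\item $P>0$ just to the left of $e_{2n}$, so there is a zero in $[e_{2n},\infty)$.
\end{itemize}
Thus $n+2\geq3n-1$ if $0\in\Omega$, and $n+2\geq3n-2$ if $0\in K$. This proves (2).

{\bf Step 3: droplets with two bands.} If $n=2$, all the zeros $\xi_j$ of $P$ have been found:
\[
e_1<e_2\leq\xi_1<\xi_2\leq e_3<\xi_3<e_4\leq\xi_4.
\]
Here $\xi_1\neq\xi_2$ because $u$ is not monotone in the gap. The function $u$ increases on $(e_2,\xi_1)$, $(\xi_2,e_3)$ and $(e_4,\xi_4)$. So, allowing $u=+\infty$ at $p$,
\begin{equation}\label{eq:signs}
u(\xi_1)\geq0,\qquad u\leq0\text{ on }[\xi_2,e_3],\qquad u\geq0\text{ on }[e_4,\xi_4].
\end{equation}
We claim that
\begin{equation}\label{eq:pole}
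|\Im p|\leq\Re p\leq\xi_1\quad\text{is impossible.}
\end{equation}
Assume these inequalities. Put $f=|x-p|$, $\kappa=k-1>0$, and $s=x-\Re p$. For $s\geq0$ we have $x\geq f$, and so
\[
x^{2-\kappa}(x^\kappa f)''=\frac{x^2(\Im p)^2}{f^3}+\frac{2\kappa xs}{f}+\kappa(\kappa-1)f\geq\big(\min(1,\kappa)+\kappa(\kappa-1)\big)f\geq0.
\]
Split $\nu$ at $e_2$. By Lemma \ref{lem:concave}, the function
\[
e^{H^B(e_3)}e^{H^A}-x^\kappa f=e^{H^A}\big(e^{H^B(e_3)}-e^{\Re H^B-u}\big)
\]
is concave on $[\xi_1,e_4]$. It is positive at both ends and vanishes at $e_3$. This contradiction proves \eqref{eq:pole}.

Suppose $\Im p>0$, and let $\theta(x)=\arg(p-x)\in(0,\pi)$, an increasing function. Since $D'$ has residue $-\frac12$ at $p$, we have $k\prod_j(p-\xi_j)/Y(p)=ip\Im p$. So the identity
\begin{equation}\label{eq:angle}
\Psi:=\sum_j\theta(\xi_j)-\frac12\sum_j\theta(e_j)=\frac\pi2+\theta(0)
\end{equation}
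holds modulo $2\pi$. The ordering of the points gives $0<\Psi<2\pi+\theta(\xi_1)-\theta(0)$. By \eqref{eq:pole}, either $\theta(\xi_1)<\frac\pi2$ or $\theta(0)>\frac\pi4$. In both cases $\Psi<\frac{5\pi}2+\theta(0)$. Hence \eqref{eq:angle} holds exactly.

{\bf Step 4: uniqueness.} Let $K\neq\widetilde K$ have the same pair $(t_0,t_1)$, and take $b<c$ from Lemma \ref{lem:compare}. Then $c$ is the left end of the band belonging to a component of $\widetilde K$ that misses the origin, so $t_1>0$. Since $\int_0^b\nu>\int_0^b\widetilde\nu$ and the values of $t_0$ agree, $b=\max E$.

Suppose $t_0=0$. By \eqref{eq:EL}, the function $|x-p|^2-x^{2-2k}$ has signs $+,-,+,-$ at the four band ends, and it is negative near $0$. A combination of four powers of $x$ has at most three positive zeros, so this is impossible.

Thus both droplets have two bands, with $b=e_4$ and $c=\widetilde e_3$. If $\widetilde\xi_2\leq\xi_4$, then \eqref{eq:signs} gives $\widetilde u\leq0\leq u$ at the point $\max(b,\widetilde\xi_2)\in[b,c]$. This contradicts $\Re H<\Re\widetilde H$. Hence
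\begin{equation}\label{eq:order}
\xi_4<\widetilde\xi_2.
\end{equation}
If $p$ were real, it would be a common zero of $P$ and $\widetilde P$. Then $p=\widetilde\xi_1$, contrary to \eqref{eq:pole}. After complex conjugation we may therefore assume $\Im p>0$.

Let $\omega(y)=\#\{j:\xi_j<y\}-\frac12\#\{j:e_j<y\}$, define $\widetilde\omega$ likewise, and put $\eta=\omega-\widetilde\omega$. Then $\eta$ has compact support in $(0,\infty)$, and
\[
\frac{D'(\zeta)}{\widetilde D'(\zeta)}=\frac{P\,\widetilde Y}{\widetilde P\,Y}=\exp\int\frac{\eta(y)\,dy}{\zeta-y}.
\]
This ratio is $1+O(\zeta^{-2})$ at $\infty$, because the masses agree. It equals $1$ at $0$ and at $p$, because the residues agree. The integral is real at $0$, and also at $p$ by \eqref{eq:angle}. So it vanishes at both points. Therefore $\eta$ is orthogonal to $1$, $y^{-1}$, $(y-p)^{-1}$ and $(y-\bar p)^{-1}$. Equivalently,
\begin{equation}\label{eq:orth}
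\int\frac{\eta(y)\,q(y)}{y\,|y-p|^2}\,dy=0\qquad\text{for every polynomial $q$ of degree at most }3.
\end{equation}

We finish with the usual sign change argument of moment theory \cite{KN}. The successive values of $\omega$ are $0,-\frac12,-1,0,1,\frac12,\frac32,1,2$, and likewise for $\widetilde\omega$. By \eqref{eq:order}:
\begin{itemize}
\item on $(\xi_1,\widetilde\xi_2)$ we have $\omega\geq0\geq\widetilde\omega$, and on $(\widetilde\xi_2,\infty)$ we have $\omega=2\geq\widetilde\omega$;
\item on the possibly empty interval $(\widetilde e_1,\min(e_2,\widetilde\xi_1))$ we have $\omega\geq-\frac12\geq\widetilde\omega$;
\item almost everywhere else in $(0,\xi_1)$, either $\widetilde\omega=0$ or $\omega=-1$, so $\eta\leq0$.
\end{itemize}
Hence there is a non-zero $q$ of degree at most $3$ with $\eta q\geq0$ a.e. Since $\eta>0$ on $(\xi_4,\widetilde\xi_2)$, this contradicts \eqref{eq:orth}, and (3) follows.
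\end{proof}

\end{document}
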